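# Rate-Optimal Controllable Entanglement Distribution Networks Based on Coherent Source Arrays

Claude

*Autonomous unpublished manuscript*

**Abstract:** A controllable entanglement distribution network (c-EDN) should offer many topologies at the highest rates its receivers allow. We determine these rates within the standard accidental-coincidence model and design chips that reach them. For any architecture, the link rates, each divided by the best rate of a dedicated link, lie in the matching polytope, and this bound is exact. For $N=2^n$ fully connected users, the optimum $1/(N-1)$ is reached by $N$ coherently pumped sources and a fixed interferometer, with one wavelength pair and no switch in the photon paths. Coherence is necessary for this performance. If it extends over only $c$ sources, the best rate of such a chip is of order $\sqrt c\,N^{-3/2}$. A second design supports every topology with fewer switches than any conventional switching network can have. For 24 users it needs 32 switches, where conventional routing needs at least 39. At equal insertion loss and optimized pump power, it raises the key rates in the three states of an earlier 24-user silicon c-EDN by factors of at least 9, 16 and 25. All results are theoretical.

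## Introduction

An entanglement distribution network supplies remote users with the photon pairs needed for quantum key distribution (QKD) and other protocols. Fully connected networks were first built by giving each link its own wavelength pair [1]. Passive beam splitters then allowed several links to share a wavelength pair, which increased the number of users [2,3]. Exact laws for the spectral cost of passive routing have recently been obtained [4]. However, splitting has a cost that a stronger pump cannot remove. A user receives photons belonging to many links, and each link sees the others as accidental coincidences.

Active control offers a way around this problem. Links have been reconfigured by optical switches and wavelength-selective devices [5–7], and switching networks that realize every pairing of the users have been optimized [8,9]. These schemes place tunable components in the paths of the single photons. Tuning the pump frequencies avoids such components, but needs a separate frequency channel for each user [10]. Experiments show that time sharing between sparse topologies can be better or worse than simultaneous full connection, depending on the operating conditions [7]. Rate allocation has been optimized for particular architectures [11], but we know of no exact limit that covers splitting, interference and time sharing together.

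Silicon quantum photonics provides another control mechanism, time-reversed Hong-Ou-Mandel (HOM) interference between spontaneous four-wave mixing (SFWM) sources [12,13]. Liu et al. [14] used it to switch a 24-user network among three topologies with one wavelength pair. Their sources interfere only in pairs, and passive splitters make the final choice of user. The splitters cost 18 dB per link.

In this work, we extend this interference to an entire source array, so that it chooses the users deterministically. We derive the exact rate region of networks fed by probabilistic pair sources and show that the array reaches its boundary. We also determine how many sources must be mutually coherent to do so. Finally, we combine small arrays with switches to reach the whole region, and compare the resulting QKD networks with earlier schemes.

## Results

**The c-EDN based on a Fourier source array**

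Consider $K$ SFWM sources with the same joint spectrum, driven in the low-gain regime by a continuous-wave pump. Source $k$ emits pairs with amplitude $g_k$, proportional to the square of its pump amplitude. We normalize $g_k$ so that $|g_k|^2$ is the pair rate.

A linear circuit carries the photons to $N$ single-mode ports. Its $N\times K$ transfer matrices are $U$ for the signal band and $V$ for the idler band. Both are constant across their band and have operator norm at most 1. The amplitude for a signal photon at port $i$ and its idler at port $j$ is

$$\Psi_{ij}=\sum_k g_kU_{ik}V_{jk}. \tag{1}$$

The spectral state factors out, so the energy-time entanglement is preserved. The rate $x_{ij}$ of pairs shared by ports $i\ne j$ and the photon flux $s_i$ at port $i$ are

$$x_{ij}=|\Psi_{ij}|^2+|\Psi_{ji}|^2,\qquad s_i=\sum_k|g_k|^2\left(|U_{ik}|^2+|V_{ik}|^2\right). \tag{2}$$

If the sources form mutually incoherent groups, these rates are added over the groups.

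The proposed chip has $K=N$. Label the ports by the elements of an abelian group $\Gamma$ of order $N$, and the sources by its characters $\chi_k$. The circuit is the fixed Fourier interferometer $U_{ik}=V_{ik}=\chi_k(i)/\sqrt N$. For a chosen $a\in\Gamma$, set the pump phases so that $g_k=g\,\chi_k(a)^*$. Orthogonality of the characters gives

$$\Psi_{ij}=\frac gN\sum_k\chi_k(i+j-a)=g\,\delta_{i+j,a}. \tag{3}$$

Every photon at port $i$ therefore has its partner at port $a-i$. We call this chip a Fourier array. For $N=2$, the settings $a=0$ and $a=1$ are the bunched and split states used in Ref. [14].

The simplest layout has $\Gamma=\mathbb Z_2^n$. The interferometer then consists of $n$ layers of 50:50 couplers. The pump passes through a binary splitter tree, in which level $l$ adds a phase $\pi a_l/2$ to one branch of each splitter. Thus $n$ binary signals, acting only on classical light, control the network. Each $a\ne0$ pairs off all the users, and every link occurs in exactly one of these $N-1$ settings.

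Pump control of spatial correlations is known in bulk crystals [15] and nonlinear waveguide arrays [16,17]. The identity in Eq. (3) also underlies generalized Mach-Zehnder switches [18], with the sources here taking the place of the phase shifters. Our aim is to establish what this mechanism achieves in a network.

**Network model**

To compare different architectures, we call any set of modes that a receiver logs as one detection record a *port*. Unless stated otherwise, each user has one port, as in Ref. [14]. A *setting* of a network specifies pair rates $x_{ij}=x_{ji}$ and fluxes $s_i$. Each photon has only one partner, so

$$\sum_{j\ne i}x_{ij}\le s_i. \tag{4}$$

A *schedule* is a finite list of settings, each used for a fraction of the time. A network is *static* if it uses one setting.

Port $i$ has efficiency $\eta_i$ and background count rate $d_i$. For a coincidence window $\tau$, the standard model [11,19] gives the true and accidental coincidence rates

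$$R_{ij}=\eta_i\eta_jx_{ij},\qquad Z_{ij}=\tau(\eta_is_i+d_i)(\eta_js_j+d_j). \tag{5}$$

This model assumes Poissonian pair emission, a small detection probability per window and negligible dead time.

The useful output of a link is a nonnegative *yield* $Y_{ij}(R,Z)$. We assume only that it vanishes at $R=0$, does not increase with $Z$, and satisfies $Y_{ij}(\lambda R,\lambda Z)=\lambda Y_{ij}(R,Z)$ for $\lambda\ge0$. One example is the asymptotic BBM92 key rate, discussed below. Another is the rate of pairs delivered above a fidelity threshold.

A dedicated link has $s_i=s_j=x_{ij}$. Let $Y_{ij}^*$ be its yield at the best pair rate, which we assume exists. Finally, define the *share* of a link in a setting as

$$y_{ij}=\frac{x_{ij}^2}{s_is_j}, \tag{6}$$

with $y_{ij}=0$ if $x_{ij}=0$. It is the product of the two heralding efficiencies before transmission. Its time average over a schedule is denoted by $\bar y_{ij}$.

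**Limits of controllable entanglement distribution**

A matching is a set of links with no common port, and it is perfect if it covers every port. The matching polytope $\mathcal M_N$ is the convex hull of the indicator vectors of all matchings [20]. Proofs of the following statements are given in Methods.

**Theorem 1.** *For every schedule of every network obeying Eqs. (4) and (5), the vector $\bar y$ lies in $\mathcal M_N$, and link $ij$ yields at most $\bar y_{ij}Y_{ij}^*$. The set of attainable yield vectors is exactly*

$$\left\{(y_{ij}Y_{ij}^*)_{i<j}\;:\;y\in\mathcal M_N\right\}. \tag{7}$$

*Every single setting also obeys*

$$\sum_{i<j}\sqrt{y_{ij}}\le N/2. \tag{8}$$

Matching polytopes are familiar from quantum switches, where the allowed schedules are matchings by construction [21]. Theorem 1 makes no such assumption. A port may serve many links at once through splitters, multiplexers or interferometers, with unequal losses and backgrounds. None of these options can outperform time-shared matchings at optimized brightness.

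In particular, suppose every user has $\Delta$ links. The worst link then has share at most $1/\Delta$ in any network. By Eq. (8), it has share at most $1/\Delta^2$ in a static network. The Fourier array reaches the first limit without a switch.

**Theorem 2.** *Let $N=2^n$, and let $D$ be any nonempty set of nonzero elements of $\mathbb Z_2^n$. The Fourier array realizes the topology $\{ij:i+j\in D\}$ with the optimal share $1/|D|$ on every link. This gives $2^{N-1}-1$ topologies, including full connection with share $1/(N-1)$. Any fixed circuit of the form (1) with the latter performance needs at least $N-1$ sources. For arbitrary $N$, a Fourier array gives full connection with share $1/N$, which is optimal when $N$ is odd.*

One might hope to obtain the same performance by turning many independent sources on and off, or by adding more two-source interferometers to the chip of Ref. [14]. The next result rules this out.

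**Theorem 3.** *Consider a fixed circuit of the form (1), with any number of sources divided into fixed, mutually incoherent groups of size at most $c$. Allow any schedule of pump amplitudes and phases. In a topology of average degree $\Delta$, the worst link satisfies*

$$\bar y\le\sqrt{2c}\;\Delta^{-3/2}. \tag{9}$$

*Conversely, if $N=cr^2$ for an integer $r$, there is such a circuit that gives every pair of users a share of at least $\tfrac12\sqrt c\,N^{-3/2}$.*

For full connection, the two bounds differ asymptotically by a factor of $2\sqrt2$. The best share therefore scales as $N^{-2}$ for static networks, as $N^{-3/2}$ for pump control of independent sources, and as $N^{-1}$ for pump control of a coherent array.

**A c-EDN for arbitrary topologies**

Reaching all of $\mathcal M_N$ for even $N$ requires all $(N-1)!!$ perfect matchings. In a conventional switching network [8], the source outputs are wired to the users through two-state $2\times2$ switches. The switch states determine the matching, so at least $\log_2[(N-1)!!]$ switches are needed. Small Fourier arrays allow the pump to take over part of this choice.

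**Theorem 4.** *Let $N=2m\ge4$. Define $F(2)=1$, $F(3)=2$ and, for $m\ge4$,*

$$F(m)=F(\lfloor m/2\rfloor)+F(\lceil m/2\rceil)+m. \tag{10}$$

*There is a chip with one wavelength pair and $F(m)$ two-state switches that realizes every perfect matching with unit shares. Each photon crosses at most $\lceil\log_2(N/3)\rceil$ switches, and*

$$F(m)\le m\log_2m-0.498\,m<\log_2[(N-1)!!]. \tag{11}$$

*Conversely, a chip that realizes every perfect matching with unit shares, and has the form (1) in each switch state, needs at least $\log_2[(N-1)!!]-N$ two-state switches.*

The design thus lies below the conventional minimum for every even $N\ge4$. It is within $N$ switches of the minimum with unrestricted interference and pump control.

Any matching can be completed to a perfect one and the extra links discarded, so this chip reaches every point of $\mathcal M_N$. By Vizing's theorem [22], the links of a graph of maximum degree $\Delta$ can be divided into $\Delta+1$ matchings. Every such topology is therefore served with a share of at least $1/(\Delta+1)$.

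**Reconfigurable QKD networks based on these c-EDNs**

For BBM92 with intrinsic error rate $e_0$, the asymptotic key rate is

$$Y=\tfrac12(R+Z)\,\varphi\!\left(\frac{e_0R+Z/2}{R+Z}\right),\qquad \varphi(e)=\max\{0,\,1-2h(e)\}, \tag{12}$$

where $h$ is the binary entropy. Since $\varphi$ is convex, $Y$ is convex and homogeneous, and hence subadditive. Thus $Y(R,Z+Z')\le Y(R,Z)+Y(0,Z')=Y(R,Z)$, and $Y$ is a yield.

Both proposed chips operate their active links as dedicated links with a common pair rate. They attain the key rates $\bar y_{ij}Y_{ij}^*$ whenever the links have a common optimal pair rate. This holds for identical links. It also holds for unequal losses if the backgrounds are negligible and $e_0$ is common.

We now compare with the chip of Ref. [14], which has three subnets of eight users, taking its components to be ideal. Let $\beta$ be the probability of the bunched state. The partner of a photon reaches a given user of the same subnet with probability $\beta/8$, and a given user of another subnet with probability $(1-\beta)/16$. The shares are the squares of these probabilities. The intra-subnet and inter-subnet states have $\beta=1$ and $\beta=0$, and the best all-subnet state has $\beta=1/3$.

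**Table 1. Share of the worst link for 24 users.** All entries are analytical.

| Network | Intra-subnet ($\Delta=7$) | Inter-subnet ($\Delta=16$) | All-subnet ($\Delta=23$) |
|---|---|---|---|
| Three states of Ref. [14] | 1/64 | 1/256 | 1/576 |
| Any static network | ≤ 1/49 | ≤ 1/256 | ≤ 1/529 |
| Any fixed circuit (1) with $c=2$ | ≤ 1/9.2 | ≤ 1/32 | ≤ 1/55 |
| Fourier array, 32 sources, no switch | 1/7 | 1/24 | 1/31 |
| Chip of Theorem 4, 32 switches | **1/7** | **1/16** | **1/23** |
| Any network | ≤ 1/7 | ≤ 1/16 | ≤ 1/23 |

For the Fourier array, the subnets are cosets of an eight-element subgroup of $\mathbb Z_2^5$, which leaves room for a fourth subnet. If only full connection is needed, a 24-source array gives $1/24$.

For the chip of Theorem 4, note that each of the three topologies contains a perfect matching, and its symmetries map any link to any other. Averaging that matching over the symmetries gives every link the share $1/\Delta$.

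At equal $\eta_i$ and $d_i$, the optimized key rates therefore improve by factors of at least $64/7$, $16$ and $576/23$. The chip has $F(12)=32$ switches, with at most three in any photon path. A conventional switching network needs at least 39, because $23!!>2^{38}$.

## Discussion

The bounds also allow a comparison with schemes that use more spectrum. In pump-frequency management [10], a single tunable pump serves one sum frequency at a time. Any $N$ distinct frequencies have at least $2N-3$ distinct pair sums, so the worst share is at most $1/(2N-3)$. The Fourier array gives about twice this share with two frequency channels instead of $N$, at the cost of $N$ sources.

Passive wavelength plans [1–4] can improve their rates by resolving several channels at each receiver. Suppose each user has $b$ ports, and add the shares of all port pairs joining two users. The square root of this sum is at most the sum of the square roots. Equation (8), applied to $bN$ ports, then limits the worst link of any static fully connected network to $[b/(N-1)]^2$. Theorem 1 limits an arbitrary network to $b/(N-1)$. For $N=2^n$, a Fourier array whose response is flat over $b$ wavelength pairs attains the latter value.

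An ideal conventional switching network can also reach the limit of Theorem 1. The advantage over it lies in the hardware. The Fourier array needs no switch for the topologies of Theorem 2, whereas the saving in Theorem 4 is of order $N$ out of $N\log N$.

Some switches can be saved without interference, by combining signal/idler multiplexers with on/off pumping. Each port is then connected to at most two sources, so one switch state offers at most $2^{N/4}$ perfect matchings. For 24 users, such a design still needs at least 33 switches.

The predicted gains require sufficient brightness. With negligible backgrounds, the 24-source array gives 24 times the all-subnet key rate of Ref. [14] by running each waveguide at six times the pair rate. This advantage survives an additional insertion loss of up to $5\log_{10}24\approx6.9$ dB per photon. If the flux per user is instead held fixed, the true coincidence rate is unchanged and the accidental rate falls by a factor of 24.

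Several practical effects lie outside the model, including detector saturation, nonlinear absorption, pump-induced noise and finite key lengths. The layouts use waveguide crossings, so their switch counts should not be compared with those of planar designs [9]. Sources with suppressed multi-pair emission and networks with quantum memories are not covered by Eq. (5).

In summary, the attainable rates of an entanglement distribution network with probabilistic sources form a scaled matching polytope. A coherent source array reaches its boundary through pump control alone, and Theorem 3 shows that a fixed circuit with one wavelength pair needs large-scale coherence to do so. Small arrays combined with switches reach the whole region.

## Methods

**Proof of Theorem 1**

Fix a setting and put $P_{ij}=x_{ij}/s_i$, with $P_{ij}=0$ if $s_i=0$. Equation (4) gives $\sum_jP_{ij}\le1$, and $y_{ij}=P_{ij}P_{ji}$.

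Let each port $i$ independently choose port $j$ with probability $P_{ij}$, and choose no port with the remaining probability. The pairs that choose each other always form a matching. Link $ij$ belongs to it with probability $y_{ij}$. Hence $y$ is an average of matchings and lies in $\mathcal M_N$. By convexity, so does $\bar y$. Summing $\sqrt{y_{ij}}\le(P_{ij}+P_{ji})/2$ over all links gives Eq. (8).

Next fix a link. As a dedicated link with pair rate $x$, it would have

$$R^0(x)=\eta_i\eta_jx,\qquad Z^0(x)=\tau(\eta_ix+d_i)(\eta_jx+d_j).$$

In a setting with $x_{ij}>0$, put $x'=s_is_j/x_{ij}$. Then $P_{ji}x'=s_i$ and $P_{ij}x'=s_j$, so

$$y_{ij}R^0(x')=R_{ij},\qquad y_{ij}Z^0(x')=\tau(\eta_is_i+P_{ji}d_i)(\eta_js_j+P_{ij}d_j)\le Z_{ij}. \tag{13}$$

The users may process the data of several settings together. For such a batch, let $p_t$ be the time fraction of setting $t$, and define

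$$w=\sum_tp_ty_{ij}^{(t)},\qquad \bar x=\frac1w\sum_tp_ty_{ij}^{(t)}x'_t.$$

Settings with $x_{ij}=0$ only add accidentals and may be omitted. Since $R^0$ is linear and $Z^0$ is convex, Eq. (13) shows that the batch has true rate $wR^0(\bar x)$ and accidental rate at least $wZ^0(\bar x)$. Its yield is therefore at most $wY_{ij}^*$. Adding the batches gives the bound $\bar y_{ij}Y_{ij}^*$.

Subsets of matchings are matchings, so $\mathcal M_N$ is closed under decreasing coordinates toward zero. Every yield vector thus lies in the set (7). Conversely, write any $y\in\mathcal M_N$ as a convex combination of matchings. Running these matchings for the corresponding time fractions, with each link dedicated and at its best pair rate, gives the yields $y_{ij}Y_{ij}^*$. ∎

**Proof of Theorem 2**

In setting $a$, Eqs. (2) and (3) give $x_{ij}=s_i=s_j=2|g|^2$ for distinct ports with $i+j=a$, and $x_{ij}=0$ otherwise. Using setting $a$ for a time fraction $p_a$ gives $\bar y_{ij}=p_{i+j}$. Take $p$ uniform on $D$, or uniform on $\Gamma$ for arbitrary $N$.

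These choices are optimal in the stated cases by Theorem 1. A matching contains at most one link at each port, and for odd $N$ it contains at most $(N-1)/2$ of the $N(N-1)/2$ links.

Now suppose a fixed circuit gives every link the share $1/(N-1)$. Then $\sum_jP_{ij}P_{ji}=1$ for every port in every setting used. This forces $P_{ji}=1$ whenever $P_{ij}>0$. By symmetry, all nonzero $P_{ij}$ equal 1, so each port has exactly one partner in each setting.

Choose $N-1$ settings in which port 1 has different partners. If the sources form incoherent groups, fix their relative phases so that the amplitude of that link is nonzero. The $N-1$ vectors $(\Psi_{1j},\Psi_{j1})_{j\ne1}$ are nonzero and have disjoint supports. They depend linearly on $g\in\mathbb C^K$, so $K\ge N-1$. ∎

**Proof of Theorem 3**

*Upper bound.* Define the pump-independent quantities

$$T_{ij}=\sum_k|U_{ik}|^2|V_{jk}|^2,\qquad Q_{ij}=c\max(T_{ij},T_{ji}).$$

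All rows and columns of $U$ and $V$ have norm at most 1. Hence $\sum_{i,j}T_{ij}\le N$ and $\sum_{i<j}Q_{ij}\le cN$.

In a given setting, write $s_i=\sigma_i+\rho_i$ for the signal and idler terms in Eq. (2). Let $\Psi^\gamma$ be the amplitude produced by group $\gamma$. The Cauchy-Schwarz inequality gives

$$|\Psi_{ij}^\gamma|^2\le\Big(\sum_{k\in\gamma}|U_{ik}V_{jk}|\Big)\Big(\sum_{k\in\gamma}|g_k|^2|U_{ik}V_{jk}|\Big).$$

The first factor is at most $\sqrt{cT_{ij}}$. The second factor, summed over $\gamma$, is at most $\sqrt{\sigma_i\rho_j}$. Therefore

$$x_{ij}\le\sqrt{Q_{ij}}\left(\sqrt{\sigma_i\rho_j}+\sqrt{\rho_i\sigma_j}\right)\le\sqrt{Q_{ij}s_is_j},$$

so $y_{ij}\le Q_{ij}$ in every setting.

Let $z_{ij}$ be the time average of $\sqrt{y_{ij}}$. Then $\bar y_{ij}\le\sqrt{Q_{ij}}\,z_{ij}$, and Eq. (8) gives $\sum_{i<j}z_{ij}\le N/2$. By Hölder's inequality,

$$\sum_{i<j}\bar y_{ij}^{\,2/3}\le\sum_{i<j}Q_{ij}^{1/3}z_{ij}^{2/3}\le(cN)^{1/3}(N/2)^{2/3}. \tag{14}$$

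The topology has $N\Delta/2$ links, and Eq. (9) follows.

*Construction.* Label the ports by $(p,q,u)\in\mathbb Z_r\times\mathbb Z_r\times\mathbb Z_c$, and the sources by triples in the same set. A coherent group consists of the $c$ sources with the same first two labels. With $H_l$ the unitary Fourier matrix of size $l$, take

$$U=I_r\otimes H_r\otimes H_c,\qquad V=H_r\otimes I_r\otimes H_c.$$

In setting $(b,a)\in\mathbb Z_r\times\mathbb Z_c$, pump only the groups $(p,p+b)$, each with the phase pattern $a$ of Eq. (3). Every port then has flux $2|g|^2/r$. Pairs with the signal at $(p,q,u)$ and the idler at $(p',q',u')$ occur at rate $|g|^2/r^2$ if $q'=p+b$ and $u+u'=a$, and otherwise do not occur.

Two distinct ports are thus linked when $a=u+u'$ and $b$ equals $q'-p$ or $q-p'$. This gives either two settings with share $1/(4r^2)$ or one setting with share $1/r^2$. Using all $cr$ settings equally gives $\bar y\ge1/(2cr^3)=\tfrac12\sqrt c\,N^{-3/2}$. ∎

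**Proof of Theorem 4**

*Small cores.* An $m$-core is a device with $m$ left and $m$ right output lines that can pair them according to any bijection, with unit shares.

A 2-core is a Fourier array on $\mathbb Z_2$, followed by fixed demultiplexers that send the signals left and the idlers right. Its two settings give both bijections.

A 3-core uses two Fourier arrays on $\mathbb Z_3$, pumped one at a time. The first sends signal output $u$ to left line $u$ and idler output $v$ to right line $v$. It realizes the three maps $u\mapsto a-u$. The second sends idler output $v$ to left line $v$ and signal output $u$ to right line $-u$. It realizes the three maps $v\mapsto v-a$. Together these are all six bijections. Each line combines one signal-band and one idler-band waveguide, so a fixed multiplexer joins them without splitting loss. Neither core has a switch.

*Larger cores.* For $m\ge4$ we use the Waksman recursion [23,24], with the photons travelling outward from the middle. Take two cores of sizes $\lfloor m/2\rfloor$ and $\lceil m/2\rceil$. On each side, group the output lines in twos and feed each group through a switch that has one input from each core. If $m$ is odd, wire the remaining line on each side to the larger core.

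A requested bijection defines a bipartite multigraph whose vertices are the groups and the remaining lines. Its degrees are at most 2, so its edges can be colored alternately with two colors. The color assigns each pair to a core and determines the switch states.

For odd $m$, the two remaining lines lie on opposite sides and are the ends of a path with an odd number of edges. The end edges have the same color, which we assign to the larger core. For even $m$, the colors can be exchanged, so one switch can be replaced by fixed wiring. In both cases the step uses $m-1$ switches.

*Output stage.* Feed ports $2t-1$ and $2t$ from left line $t$ and right line $t$ through a switch. The union of this pairing of the ports with the requested perfect matching consists of even cycles. Label the ports alternately "left" and "right" along each cycle. The labels determine the switch states, and the core supplies the required bijection. Exchanging all labels allows one switch to be omitted.

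The switch count $C(m)$ of a core satisfies $C(2)=C(3)=0$ and $C(m)=C(\lfloor m/2\rfloor)+C(\lceil m/2\rceil)+m-1$. The total $F(m)=C(m)+m-1$ therefore obeys Eq. (10). There are at most $\lceil\log_2(m/3)\rceil$ levels of recursion and one output stage, which gives the stated number of switches per photon.

*Switch count.* We claim that, for $m\ge2$,

$$F(m)\le m(k+2)-3\cdot2^k\qquad\text{if }3\cdot2^{k-1}\le m\le3\cdot2^k.$$

This is checked directly for $m=2,3$. For $m\ge4$, both halves of $m$ lie in the range belonging to $k-1$, and Eq. (10) gives the claim by induction. With $t=3\cdot2^k/m$, the bound equals

$$m\log_2m+m\left(2-\log_23+\log_2t-t\right).$$

The bracket is largest at $t=\log_2e$, where it is below $-0.498$. On the other hand, concavity of the logarithm gives

$$\ln[(2m-1)!!]\ge\tfrac12\int_0^{2m}\ln x\,dx=m\ln(2m/e).$$

Hence $\log_2[(N-1)!!]>m\log_2m-0.443\,m$, which proves Eq. (11).

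*Lower bound.* It suffices to show that a fixed circuit realizes at most $2^N$ perfect matchings with unit shares. We may assume full coherence. Indeed, incoherent groups amount to an average over their relative phases. The flux $s_i$ does not depend on these phases and $x_{ij}\le s_i$ always holds, so equality on average implies equality for every choice of phases.

Let $U_i$ and $V_j$ denote rows, and let $\circ$ denote the entrywise product. A link with unit share has $x_{ij}=s_i=s_j>0$. We have

$$|\Psi_{ij}|\le\|g\circ U_i\|\,\|V_j\|\le\|g\circ U_i\|,\qquad |\Psi_{ji}|\le\|g\circ V_i\|\,\|U_j\|\le\|g\circ V_i\|.$$

Since $s_i=\|g\circ U_i\|^2+\|g\circ V_i\|^2$, all these inequalities are equalities. The same holds with $i$ and $j$ exchanged.

Call port $i$ active if $g\circ U_i\ne0$. Every link of the matching has an active end. If $i$ is active and has partner $j$, the equality conditions give

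$$\|V_j\|=1,\qquad g\circ U_i=\lambda V_j^*,\qquad g\circ V_j=\lambda'U_i^*,\qquad\lambda,\lambda'\ne0. \tag{15}$$

Thus $U_i$ and $V_j$ have the same support, and $g$ has no zero on it.

For each nonempty set $X$ of sources, let $I_X$ be the set of ports whose row $U_i$ has support $X$. Define $J_X$ in the same way from the rows $V_j$. Choose a fixed representative in each nonempty $I_X$.

If the representative is inactive, $g$ vanishes on $X$ and all of $I_X$ is inactive. Otherwise its partner lies in $J_X$, and by Eq. (15) this partner determines $g$ on $X$ up to a factor. That determines the direction of $g\circ U_i$ for every $i\in I_X$. Unit rows of a matrix of norm at most 1 are mutually orthogonal, so Eq. (15) then determines the partner of every such $i$.

The sets $J_X$ are disjoint. The number of matchings is therefore at most

$$\prod_X(1+|J_X|)\le2^{\sum_X|J_X|}\le2^N.$$

A chip with $S$ switches must satisfy $2^S2^N\ge(N-1)!!$. ∎

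**Tolerance of the Fourier array**

Suppose each $g_k$ is multiplied by an error factor $\xi_k$. Equations (1) and (2) give the selected links the share

$$y=\left(\frac{|\langle\xi\rangle|^2}{\langle|\xi|^2\rangle}\right)^2, \tag{16}$$

where the brackets denote an average over the sources. Pure phase errors of at most $\delta<\pi/2$ in $g_k$ therefore leave $y\ge\cos^4\delta$, independently of $N$.

Suppose instead that the pump is ideal and that $U$ and $V$ each differ from the Fourier matrix by at most $\varepsilon<1/2$ in operator norm. Then $\Psi$ changes by at most $2\varepsilon|g|$ in norm, while $s_i\le2|g|^2$. The selected links retain $y\ge(1-2\varepsilon)^4$.

**Data availability.** No experimental or simulated data were generated.
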